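\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bQ}{\underline{\mathrm Q}}
\newcommand{\cB}{\mathcal B}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sC}{\mathsf C}
\newcommand{\sU}{\mathsf U}
\newcommand{\sR}{\mathsf R}

\title{Border Subrank and Approximate Reduction\\ of Scalar Multiplications to Generic Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The subrank of a bilinear map counts the independent scalar multiplications that it can simulate. Derksen, Makam and Zuiddam proved that a generic bilinear map on an $n$-dimensional space has subrank $\Theta(\sqrt n)$, and the exact value is now known to be $\lfloor\sqrt{3n-2}\rfloor$. They asked what happens if the simulation may be approximate, that is, for the \emph{border} subrank. The best known bounds, due to Biaggi, Chang, Draisma and Rupniewski, are roughly $2\sqrt n$ and $11.62\sqrt n$.

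We prove that the generic border subrank is $(c_3+o(1))\sqrt n$, where the constant $c_3$ is independent of the algebraically closed base field and satisfies $2.897<c_3<2.914$. For tensors of any order $k\ge3$ it is $(c_k+o(1))n^{1/(k-1)}$ with $k^2-1\le c_k^{k-1}\le k^2$. As an application, we show that the $n\times n\times n$ tensors of maximal border subrank form a set of codimension exactly $n(n-1)(n-2)/3$.

The proofs rest on a normal form for degenerations to a diagonal tensor, which turns the problem into an extremal question about threshold hypergraphs.
\end{abstract}

\section{Introduction}

We study how many independent scalar multiplications can be approximately reduced to a generic tensor. This number is the generic \emph{border subrank}. It is the approximate counterpart of the generic subrank, whose growth rate was found by Derksen, Makam and Zuiddam \cite{DMZ} and whose exact value was found by Pielasa, \v{S}afr\'anek and Shatsila \cite{PSS}. Determining it is an open problem from \cite[Section~6]{DMZ}. Its growth rate is known \cite{BCDR}, but the upper and lower bounds have differed by a factor of more than five. In this paper, we:
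\begin{itemize}
\item show that the generic border subrank has a leading constant in every order, and characterize this constant combinatorially,
\item locate the constant to within $0.6\%$ in order three,
\item locate its $(k-1)$th power to within an additive $1$ in every order $k$,
\item describe the closure of the set of tensors of border subrank at least $r$,
\item determine, as an application, the dimension of the set of $3$-tensors of maximal border subrank.
\end{itemize}
We do not determine the leading constant exactly. Section~\ref{sec:open} states the inequality that would do so in order three.

\subsection{Border subrank and generic border subrank}

Throughout, $K$ is an algebraically closed field, $k\ge3$ is fixed, and $V=K^{n_1}\otimes\dots\otimes K^{n_k}$. The group $G=\GL_{n_1}\times\dots\times\GL_{n_k}$ acts on $V$.

\paragraph{Border subrank of tensors.}
Let $I_r\in(K^r)^{\otimes k}$ have ones on the diagonal and zeros elsewhere. For $k=3$ it encodes $r$ independent scalar multiplications. The \emph{subrank} of $T\in V$ is the largest $r$ such that $I_r$ lies in the set
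\[
\{(A_1\otimes\dots\otimes A_k)T : A_i\in\Mat_{r,n_i}\}.
\]
The \emph{border subrank} $\bQ(T)$ is the largest $r$ such that $I_r$ lies in the Zariski closure of this set. By the standard description of closures through curves (see \cite[Chapter~20]{BCS} or \cite[Section~4]{BCDR}), we have $\bQ(T)\ge r$ if and only if there are $r\times n_i$ matrices $A_i(t)$ over the Laurent series field $K((t))$ with
\begin{equation}\label{eq:degen}
(A_1(t)\otimes\dots\otimes A_k(t))\,T=I_r+O(t).
\end{equation}
We write $\cB_r=\{T\in V:\bQ(T)\ge r\}$.

\paragraph{Generic border subrank.}
The function $\bQ$ is constant on a nonempty Zariski-open subset of $V$ (see \cite{BCDR}, or Corollary~\ref{cor:generic} below). Its value there is the \emph{generic border subrank} $\bQ(n_1,\dots,n_k)$. When all $n_i$ equal $n$ we write $\bQ_k(n)$.

\subsection{Our Results}

\paragraph{(1) The generic border subrank of tensors of order three.}
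Our main result is the following.

\begin{theorem}\label{thm:three}
There is a constant $c_3$, independent of $K$, such that $\bQ_3(n)=(c_3+o(1))\sqrt n$. It satisfies
\[
2.897<c_3<2.914 .
\]
\end{theorem}

The previous bounds were $\lfloor\sqrt{4n}\rfloor-3\le\bQ_3(n)\le(\sqrt{135}+o(1))\sqrt n$ \cite{BCDR}. Since the generic subrank is $\lfloor\sqrt{3n-2}\rfloor$, approximation increases the number of multiplications that a generic bilinear map can simulate by a factor between $1.67$ and $1.69$ for large $n$. We also have a bound without an error term.

\begin{theorem}\label{thm:three-explicit}
For every $n$ we have $\bQ_3(n)\le\sqrt{9n+7}-3$.
\end{theorem}

Theorem~\ref{thm:three-explicit} comes from counting parameters. For the subrank the parameter count is tight \cite{PSS}. Theorem~\ref{thm:three} shows that for the border subrank it does not even give the right leading constant.

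\paragraph{(2) The generic border subrank of $k$-tensors.}

\begin{theorem}\label{thm:k}
For every $k\ge3$ there is a constant $c_k$, independent of $K$, such that $\bQ_k(n)=(c_k+o(1))\,n^{1/(k-1)}$. It satisfies
\[
k^2-1\le c_k^{\,k-1}\le k^2 .
\]
\end{theorem}

For $k\ge4$, the earlier bounds placed $\bQ_k(n)^{k-1}/n$ asymptotically between $k$ (from the subrank) and $k^k(k+2)$ \cite{BCDR}. Our upper bound extends to all formats.

\begin{theorem}\label{thm:codim}
For $1\le r\le\min_i n_i$ we have
\[
\codim\overline{\cB_r}\ \ge\ \frac rk\Bigl(r^{k-1}+k(k-1)r+k-1-k\sum_i n_i\Bigr).
\]
In particular, $\bQ(n_1,\dots,n_k)\le(k\sum_i n_i)^{1/(k-1)}$.
\end{theorem}

At the opposite end of the range of $r$, this estimate is exact in order three.

\begin{theorem}\label{thm:max}
In $(K^n)^{\otimes3}$ we have $\codim\overline{\cB_n}=n(n-1)(n-2)/3$. In $(K^n)^{\otimes k}$ we have $\codim\overline{\cB_n}=n^k/k+O(n^{k-1})$.
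\end{theorem}

\paragraph{(3) Technical result: degenerations and threshold hypergraphs.}
For a real array $w=(w_i(j))_{i\in[k],j\in[r]}$ and a tuple $a\in[r]^k$, put $w(a)=\sum_i w_i(a_i)$. We call $w$ a \emph{weighting of size $r$} if $w(a)=0$ holds exactly for the constant tuples $a=(j,\dots,j)$. Its \emph{pattern} is
\[
P(w)=\{a\in[r]^k: w(a)<0\}.
\]
Let $Y_w\subseteq V$ be the space of tensors whose entries vanish on $P(w)$, and let $Z_w=G\cdot Y_w$. There are finitely many patterns of each size.

\begin{theorem}\label{thm:structure}
Let $1\le r\le\min_i n_i$. Each $Z_w$ is closed and irreducible, and
\[
\overline{\cB_r}=\bigcup_w Z_w,
\]
where $w$ ranges over the weightings of size $r$. On a dense open subset of each $Z_w$, a degeneration to $I_r$ is given by a change of basis followed by a one-parameter subgroup.
\end{theorem}

It remains to decide when $Z_w=V$. A \emph{box} is given by subsets $J_1,\dots,J_k\subseteq[r]$, not all empty. We write $J=J_1\times\dots\times J_k$ and $\|J\|=\sum_i|J_i|$, and define the \emph{load}
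\[
\lambda(w)=\max_J\frac{|P(w)\cap J|}{\|J\|},\qquad \lambda_k(r)=\min_{w\text{ of size }r}\lambda(w).
\]

\begin{theorem}\label{thm:load}
If $\bQ_k(n)\ge r$, then $n\ge\lambda_k(r)$. If $n\ge\lambda_k(r)+kr$, then $\bQ_k(n)\ge r$.
\end{theorem}

The load has order $r^{k-1}$, so the term $kr$ is negligible. The constant in Theorem~\ref{thm:k} is given by $c_k^{\,k-1}=\lim_{r\to\infty}r^{k-1}/\lambda_k(r)$.

\subsection{Technical Overview}

\paragraph{Upper bounds.}
We first twist a degeneration \eqref{eq:degen} by the torus that fixes $I_r$. After the twist, Gaussian elimination on the $A_i(t)$ needs only row operations that are trivial modulo $t$. This gives Theorem~\ref{thm:structure}. The weights of the cyclic shifts of a tuple sum to zero, so a pattern contains at least a $1/k$ fraction of the nonconstant tuples. Comparing this with the number of parameters gives Theorem~\ref{thm:codim}. In order three we also show that every pattern is denser than this estimate on a suitable smaller box. The proof is a sum-of-squares inequality for points in a triangle.

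\paragraph{Lower bounds.}
We prove $Z_w=V$ by showing that a differential is surjective, as in \cite{DMZ}. The matrix of the differential has repeated variables, so a matching argument alone does not determine its rank. We degenerate it to a block-diagonal matrix, with exponents obtained from a linear program.

\paragraph{Constructions of weightings.}
A blow-up construction shows that $\lambda_k(r)/r^{k-1}$ converges. For an explicit bound we use rapidly growing weights, and we let the direction that carries the negative weight rotate through $[k]$.

\subsection{Related Work}

Strassen introduced the subrank in his work on matrix multiplication \cite{Str87}. The generic subrank has order $n^{1/(k-1)}$ \cite{DMZ}, and in $(K^n)^{\otimes k}$ it equals $\lfloor(kn-k+1)^{1/(k-1)}\rfloor$ \cite{PSS}.

The closest earlier work is that of Biaggi, Chang, Draisma and Rupniewski \cite{BCDR}. They bound the generic border subrank using the Cartan--Iwahori--Matsumoto decomposition of loop groups and the slice rank. Our Lemma~\ref{lem:normal} is an elementary refinement of that decomposition, in the spirit of the Iwahori--Bruhat decomposition \cite{IM}, adapted to the stabilizer of $I_r$. Their paper ends with three questions.
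\begin{itemize}
\item The first asks for the coefficient of $n^3$ in $\dim\overline{\cB_n}$, which they place between $2/3$ and $26/27$. Theorem~\ref{thm:max} answers it.
\item The second asks for nearly exact asymptotics of $\bQ_3(n)$. This is the subject of Theorem~\ref{thm:three}.
\item The third asks whether one-parameter subgroups always attain the border subrank. Theorem~\ref{thm:structure} shows that they do for generic tensors.
\end{itemize}

Chang \cite{Cha} proved, over $\mathbb C$, the inequality $\codim\overline{\cB_n}\le n(n-1)(n-2)/3$ in order three. The cyclic-shift observation appears there, in the analysis of the nullcone of the stabilizer of $I_n$. Exponentially growing weights with one fixed negative direction appear in both \cite{Cha} and \cite{BCDR}. Recent work treats the symmetric border subrank \cite{BDNS} and the border subrank of structure tensors of algebras \cite{CGZ}.

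Two combinatorial ideas that we use are standard. The link between subgraph density and orientations with small degrees goes back to Hakimi \cite{Hak}, and our sum-of-squares argument is in the style of Razborov's flag algebras \cite{Raz}.

\subsection{Paper Organization}

Section~\ref{sec:upper} contains the normal form and all upper bounds. Section~\ref{sec:lower} reduces lower bounds to the construction of weightings of small load. Section~\ref{sec:constr} constructs them and completes the proofs of Theorems~\ref{thm:three} and~\ref{thm:k}. Section~\ref{sec:max} treats maximal border subrank, and Section~\ref{sec:open} lists open problems.

\section{Upper bounds on generic border subrank}\label{sec:upper}

\subsection{A normal form for degenerations}

We begin with two remarks on weightings. First, consider the space of real arrays $w$ that vanish on all constant tuples. For nonconstant $a$, the linear form $w\mapsto w(a)$ is nonzero on this space. So the weightings are the complement of finitely many rational hyperplanes. In particular they are dense, and every pattern comes from an integer weighting.

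Second, let $a$ have entry $j'$ in position $i$ and entry $j\ne j'$ elsewhere. Then
\begin{equation}\label{eq:almost}
w(a)=w_i(j')-w_i(j).
\end{equation}
Hence $w_i(1),\dots,w_i(r)$ are distinct for each $i$.

\begin{lemma}\label{lem:normal}
If $\bQ(T)\ge r$, then \eqref{eq:degen} has a solution of the form
\[
A_i(t)=\diag(t^{\alpha_i(1)},\dots,t^{\alpha_i(r)})\,U_i(t),
\]
where the $\alpha_i(j)$ are integers, $U_i(t)$ has entries in $K[[t]]$, and $U_i(0)$ has rank $r$.
\end{lemma}

\begin{proof}
Take any solution. Put $N=kr$, put $\varepsilon_i(j)=j$ for $i<k$, and put $\varepsilon_k(j)=-(k-1)j$. Replace $A_i(t)$ by $\diag(t^{\varepsilon_i(1)},\dots,t^{\varepsilon_i(r)})A_i(t^N)$. The twist fixes $I_r$ and lowers valuations by at most $(k-1)r<N$, so \eqref{eq:degen} still holds. Row $j$ of $A_i$ now has its entries in $t^{\varepsilon_i(j)}K((t^N))$, and for fixed $i$ the $\varepsilon_i(j)$ are distinct modulo $N$. Each $A_i$ has rank $r$, because the flattenings of $I_r+O(t)$ have rank $r$.

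Fix $i$, and repeat the following step until all rows of $A_i$ have been used. Among the unused rows choose an entry of least valuation, say in row $j$ and column $c$. Call its valuation $\alpha_i(j)$, and mark row $j$ as used. Then clear column $c$ in every unused row by subtracting a multiple of row $j$.

The multiplier for row $l$ lies in $t^{\varepsilon_i(l)-\varepsilon_i(j)}K((t^N))$, so the entries of row $l$ stay in $t^{\varepsilon_i(l)}K((t^N))$. If the multiplier is nonzero, its valuation is nonnegative and is not divisible by $N$, so it is positive. Every row operation is therefore the identity modulo $t$ and preserves \eqref{eq:degen}.

At the end, divide row $j$ by $t^{\alpha_i(j)}$ to obtain $U_i(t)$. Its entries lie in $K[[t]]$. In the order in which they were chosen, the pivot rows and columns of $U_i(0)$ form a triangular matrix with nonzero diagonal.
\end{proof}

\begin{lemma}\label{lem:flags}
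Let $w$ have size $r\le\min_i n_i$. Then $Z_w$ is closed and irreducible, and
\[
\codim Z_w\ge|P(w)|-k\binom r2-r\sum_i(n_i-r).
\]
\end{lemma}

\begin{proof}
View $T$ as a multilinear form on the dual spaces. Then $T\in Z_w$ if and only if there are, for each $i$, linearly independent $u_{i,1},\dots,u_{i,r}\in(K^{n_i})^*$ with
\begin{equation}\label{eq:vanish}
T(u_{1,a_1},\dots,u_{k,a_k})=0\qquad\text{for all }a\in P(w).
\end{equation}
These are $|P(w)|$ independent linear conditions on $T$. A tuple stays in $P(w)$ when one of its entries is replaced by an entry of smaller weight. So \eqref{eq:vanish} depends only on the $k$ flags obtained by listing the $u_{i,j}$ in increasing order of $w_i(j)$.

These flags form an irreducible projective variety $F$ of dimension $k\binom r2+r\sum_i(n_i-r)$. The solutions of \eqref{eq:vanish} form a subbundle of $F\times V$ of corank $|P(w)|$, and $Z_w$ is its projection to $V$. All three claims follow.
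\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $T\in\cB_r$, and take $\alpha$ and $U_i$ from Lemma~\ref{lem:normal}. The tensor $S(t)=(U_1(t)\otimes\dots\otimes U_k(t))T$ has entries in $K[[t]]$, and
\[
t^{\alpha(a)}S_a(t)=(I_r)_a+O(t)\qquad\text{for all }a\in[r]^k.
\]
Hence $\alpha(a)\le0$ for constant $a$, and $S_a(0)=0$ for every nonconstant $a$ with $\alpha(a)\le0$. Increase the numbers $\alpha_1(j)$ to obtain an integer array $\alpha'$ that vanishes on the constant tuples. Let $w$ be a weighting sufficiently close to $\alpha'$. Every $a\in P(w)$ is nonconstant and satisfies $\alpha(a)\le\alpha'(a)\le0$, so $S_a(0)=0$. Thus the rows of the $U_i(0)$ satisfy \eqref{eq:vanish}, and $T\in Z_w$. By Lemma~\ref{lem:flags} we get $\overline{\cB_r}\subseteq\bigcup_w Z_w$.

Conversely, let $w$ be an integer weighting, and let $T\in Y_w$ have $T_{j,\dots,j}\ne0$ for all $j\in[r]$. Rescale so that these entries equal $1$. In direction $i$, multiply coordinate $j\le r$ by $t^{w_i(j)}$ and all other coordinates by a large power of $t$. As $t\to0$, the tensor tends to $I_r$. Such tensors $T$ are dense in $Y_w$, so their $G$-orbits form a dense constructible subset of $Z_w$. This subset lies in $\cB_r$ and contains a dense open subset of $Z_w$.
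\end{proof}

\begin{corollary}\label{cor:generic}
The generic border subrank exists. For $1\le r\le\min_i n_i$, it is at least $r$ if and only if $Z_w=V$ for some weighting $w$ of size $r$.
\end{corollary}

\begin{proof}
If some $Z_w$ equals $V$, then $\cB_r$ contains a nonempty open set. Otherwise $\cB_r$ lies in a finite union of proper closed subsets.
\end{proof}

\subsection{Tensors of any order}

\begin{proof}[Proof of Theorems~\ref{thm:codim} and~\ref{thm:three-explicit}]
Let $w$ be a weighting of size $r$. There are $kr(r-1)$ tuples with exactly $k-1$ equal entries. By \eqref{eq:almost}, exactly half of them lie in $P(w)$.

The remaining nonconstant tuples form a set that is closed under cyclic shifts. The weights of the $k$ cyclic shifts of $a$ are nonzero, and their sum is $\sum_m\sum_i w_i(a_m)=0$. So every orbit, which has size at most $k$, meets $P(w)$. Therefore
\[
|P(w)|\ge k\binom r2+\frac{r^k-r-kr(r-1)}k .
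\]
Lemma~\ref{lem:flags} and Theorem~\ref{thm:structure} now give the bound on $\codim\overline{\cB_r}$. When $r$ is the generic border subrank the codimension is zero, so
\[
r^{k-1}+k(k-1)r+k-1\le k\sum_i n_i .
\]
For $k=3$ and $n_1=n_2=n_3=n$, this reads $(r+3)^2\le9n+7$.
\end{proof}

The same kind of count can be made on every box. This gives the first half of Theorem~\ref{thm:load}.

\begin{proposition}\label{prop:necessary}
Let $V=(K^n)^{\otimes k}$. If $Z_w=V$, then $\lambda(w)\le n$.
\end{proposition}

\begin{proof}
Fix a box $J$. In \eqref{eq:vanish}, keep only the vectors $u_{i,j}$ with $j\in J_i$ and the equations with $a\in J$. The vectors depend on $n\|J\|$ parameters and impose $|P(w)\cap J|$ independent linear conditions on $T$. Hence $\dim Z_w\le n^k+n\|J\|-|P(w)\cap J|$.
\end{proof}

\subsection{Tensors of order three}\label{sec:triangle}

For $k=3$, the full box only shows that $\lambda(w)\ge r^2/9-O(1)$. We now do better with a smaller box.

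\begin{proposition}\label{prop:three-upper}
We have $\lambda_3(r)\ge\frac{229}{1944}r^2-O(r)$.
\end{proposition}

We deduce this from a counting result in the triangle $\{x\in\mathbb R_{\ge0}^3:x_1+x_2+x_3=1\}$. A point is \emph{interior} if all its coordinates are positive. It is a \emph{boundary point of type $f$} if its coordinate $f$ is zero and the other two are positive.

Fix a finite family of such points, with repetitions allowed. A \emph{word} is an ordered triple $(x,y,z)$ of members with $x_1,y_2,z_3>0$. It is \emph{light} if $x_1+y_2+z_3<1$. We denote a word by the corresponding sum.

\begin{proposition}\label{prop:triangle}
A family of $p$ interior points and $q$ boundary points has at most
\[
\frac{(2p+q)^3}{12}+\frac{7q^3}{108}+O\bigl((p+q)^2\bigr)
\]
light words.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:three-upper}]
Let $w$ be a weighting of size $r\ge9$, and put $u=\lfloor r/9\rfloor$. Choose $h_i$ so that $w_i(j)<h_i$ for exactly $r-u$ indices $j$ and $w_i(j)>h_i$ for the others. Let $J_i$ consist of these $r-u$ indices. Some index lies in all three $J_i$, so $H=h_1+h_2+h_3$ is positive.

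Define $x^j\in\mathbb R^3$ by $x^j_i=(h_i-w_i(j))/H$. Its coordinates sum to $1$, and $x^j_i>0$ exactly when $j\in J_i$. Every nonconstant $a\in J\setminus P(w)$ satisfies
\[
x^{a_1}_1+x^{a_2}_2+x^{a_3}_3<1 .
\]
If $x^j$ has only one positive coordinate, that coordinate exceeds $1$. Then $j$ occurs in no such $a$, and we discard $x^j$. If $x^j$ has exactly two positive coordinates, their sum exceeds $1$. We scale them down to have sum $1$ and set the third coordinate to $0$.

This leaves $p$ interior points and $q\le3u$ boundary points, and every nonconstant $a\in J\setminus P(w)$ gives a light word. Counting positive coordinates gives $r+2p+q=3(r-u)$. By Proposition~\ref{prop:triangle},
\[
|P(w)\cap J|\ge(r-u)^3-\frac{(2r-3u)^3}{12}-\frac{7(3u)^3}{108}-O(r^2)=\frac{229}{729}r^3-O(r^2).
\]
Now divide by $\|J\|=8r/3+O(1)$.
\end{proof}

To prove Proposition~\ref{prop:triangle}, we add a sum of squares to the number of light words and bound the result on each set of three points. From now on $\{d,e,f\}=\{1,2,3\}$. For an interior point $x$ and a direction $f$, define the following subsets of the family:
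\begin{align*}
\sA_f(x)&=\{b\text{ of type }f: b_d>x_d\text{ and }b_e>x_e\},\\
\sC_f(x)&=\{y: 0<y_f<x_f,\text{ and }x_d+y_e>1\text{ or }x_e+y_d>1\}.
\end{align*}
For a boundary point $b$ of type $f$ and a direction $d\ne f$, define
\begin{align*}
\sU_d(b)&=\{x\text{ interior}: x_d<b_d<x_f\},\\
\sR_d(b)&=\{b'\text{ of type }d: b'_f<\min(b_d,b_e)\}.
\end{align*}
Attach to each interior point $x$ the three functions $\mathbf 1_{\sC_f(x)}-\mathbf 1_{\sA_f(x)}$. Attach to each boundary point $b$ the two functions $\mathbf 1_{\sU_d(b)}-\mathbf 1_{\sR_d(b)}$. Each function vanishes at the point to which it is attached.

For a set $S$ of three members, let $\ell(S)$ be the number of light words that use each member of $S$ once. Put
\[
\kappa(S)=\sum_{v\in S}\ \sum_{\phi\text{ attached to }v}\ \prod_{v'\in S\setminus\{v\}}\phi(v').
\]
Every term of this sum is $0$ or $\pm1$. We call $v$ the \emph{root} of the term.

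\begin{lemma}\label{lem:local}
If $S$ contains $3$, $2$, $1$ or $0$ interior points, then $\ell(S)+\kappa(S)$ is at most $4$, $2$, $1$ or $1$, respectively. It is $0$ if $S$ consists of boundary points of a single type.
\end{lemma}

\begin{proof}
We use one observation throughout. Suppose that $y\in\sC_f(x)$, with $x_d+y_e>1$. Then
\begin{equation}\label{eq:dominate}
y_d<x_d,\qquad y_f<x_f,\qquad y_e>x_e .
\end{equation}
In particular, if $y$ is interior, then $x$ lies in no set $\sC_g(y)$.

\medskip\noindent\emph{Case 1: three interior points $x,y,z$.}
The six words form two cyclic classes, and the three words in a class sum to $3$. So $\ell\le4$. The nonzero terms of $\kappa$ are positive, and by \eqref{eq:dominate} they all have the same root, say $x$.

Suppose that $y,z\in\sC_f(x)$. The two words with $x$ in position $f$ sum to $2+2x_f-y_f-z_f>2$, so one of them is not light. The definition of $\sC_f(x)$ also excludes one word with $z$ in position $f$ and one word with $y$ in position $f$. So $\ell\le3$.

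Suppose that in addition $y,z\in\sC_d(x)$. By \eqref{eq:dominate}, both $y$ and $z$ exceed $x$ in coordinate $e$, so $\kappa=2$. Also by \eqref{eq:dominate}, each of $x_d+y_e$, $x_f+y_e$, $x_d+z_e$, $x_f+z_e$ exceeds $1$. So $x$ is in position $e$ in every light word, and $\ell\le2$.

\medskip\noindent\emph{Case 2: interior points $x,y$ and a point $b$ of type $f$.}
The words are
\[
W_1=x_d+b_e+y_f,\quad W_2=b_d+x_e+y_f,\quad W_3=y_d+b_e+x_f,\quad W_4=b_d+y_e+x_f .
\]
Up to the symmetries $x\leftrightarrow y$ and $d\leftrightarrow e$, a positive term of $\kappa$ arises in one of two ways.

(a) \emph{We have $y,b\in\sC_d(x)$.} Then $b_d<x_d$ and $x_f+b_e>1$, which exclude $W_1$ and $W_3$. The condition $y\in\sC_d(x)$ excludes $W_2$ or $W_4$. So $\ell\le1$. There is no other positive term. Indeed, $y$ is not the root of one, by \eqref{eq:dominate}. Moreover, $b_d<x_d$ and $b_e>x_e+x_f$ show that $b\notin\sC_e(x)$ and $x\notin\sU_d(b)\cup\sU_e(b)$.

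(b) \emph{We have $x,y\in\sU_d(b)$.} Then $b_e+x_f>1$ and $b_e+y_f>1$, which exclude $W_1$ and $W_3$. Also $W_2+W_4=2+2b_d-x_d-y_d>2$. So $\ell\le1$. The only other possible positive term comes from $x,y\in\sU_e(b)$. If it occurs, then $W_2$ and $W_4$ are excluded as well, and $\ell=0$.

Thus $\ell+\kappa\le2$ whenever there is a positive term. Suppose that there is none, and assume by symmetry that $y_f\le x_f$. Then $W_3+W_4=2+2x_f-y_f>2$, so $\ell\le3$. If $\ell=3$, we may assume that $W_1,W_2,W_3$ are light. The inequalities $W_1<1$ and $W_2<1$ give $b\in\sA_f(x)$. From
\[
W_1+W_2=2-x_f+2y_f<2\qquad\text{and}\qquad W_2+W_3=3-x_d-y_e<2
\]
we get $y\in\sC_f(x)$. So $\kappa\le-1$.

\medskip\noindent\emph{Case 3: an interior point $x$ and points $b,b'$ of the same type $f$.}
The two words $b_d+b'_e+x_f$ and $b'_d+b_e+x_f$ sum to more than $2$, so $\ell\le1$. A nonzero term of $\kappa$ requires both $b$ and $b'$ to lie in one of $\sA_f(x)$, $\sC_d(x)$, $\sC_e(x)$. A point of type $f$ lies in at most one of these sets, so $\kappa\le1$.

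If $b,b'\in\sA_f(x)$, both words exceed $x_d+x_e+x_f=1$. If $b,b'\in\sC_d(x)$, then $x_f+b_e>1$ and $x_f+b'_e>1$. The case of $\sC_e(x)$ is symmetric. So $\kappa=1$ implies $\ell=0$.

\medskip\noindent\emph{Case 4: an interior point $x$, a point $b$ of type $f$ and a point $b'$ of type $d$.}
The words are
\[
W_1=b_d+x_e+b'_f,\qquad W_2=x_d+b_e+b'_f,\qquad W_3=b_d+b'_e+x_f .
\]
Since $W_2+W_3>2$, we have $\ell\le2$. The only possible positive term of $\kappa$ comes from $b,b'\in\sC_e(x)$. If it occurs, then $b_d+x_e$, $x_d+b'_f$ and $b_d+x_f$ all exceed $1$, and $\ell=0$.

It remains to find a negative term when $\ell=2$. By symmetry assume that $W_1$ and $W_2$ are light, that is,
\[
x_d+b'_f<b_d<x_d+x_f-b'_f .
\]
These inequalities give $b\in\sA_f(x)$, $b'\in\sR_d(b)$ and $b'_f<x_f$. If $b'_f<x_d$, then $x_d+b'_e>1$, so $b'\in\sC_f(x)$. This is a negative term with root $x$. If $b'_f\ge x_d$, then $x_d<b_d<x_f$, so $x\in\sU_d(b)$. This is a negative term with root $b$.

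\medskip\noindent\emph{Case 5: three boundary points.}
If they have the same type, there are no words and $\kappa=0$. Otherwise there are two words, and their sum exceeds $2$. So $\ell\le1$.

A nonzero term of $\kappa$ comes from $b',b''\in\sR_d(b)$, where $b$ has type $f$. The smallest positive coordinate of $b$ is then larger than those of $b'$ and $b''$. This determines $b$, and $d$ is the common type of the other two points. So $\kappa\le1$. If $\kappa=1$, then
\[
b_d+b''_e+b'_f=1+(b_d-b''_f)+b'_f>1,
\]
and the same holds with $b'$ and $b''$ exchanged. So $\ell=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:triangle}]
Put $m=p+q$. At most $3m^2$ words repeat a member. There are at most $3m$ attached functions $\phi$, so
\[
\sum_S\kappa(S)=\frac12\sum_\phi\Bigl(\bigl(\textstyle\sum_v\phi(v)\bigr)^2-\sum_v\phi(v)^2\Bigr)\ge-\frac32m^2 .
\]
It therefore suffices to bound $\sum_S(\ell(S)+\kappa(S))$.

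Give interior points mass $2$ and boundary points mass $1$. If $S$ contains an interior point, the bound in Lemma~\ref{lem:local} is half the product of the three masses. Summed over all $S$, these half-products give at most $(2p+q)^3/12$, and the sets of three boundary points contribute $\frac12\binom q3$ to that sum. Let $q_f$ be the number of points of type $f$. Then
\[
\sum_S(\ell(S)+\kappa(S))\le\frac{(2p+q)^3}{12}-\frac12\binom q3+\binom q3-\sum_f\binom{q_f}3 .
\]
Since $\sum_f q_f^3\ge q^3/9$ and $\frac1{12}-\frac1{54}=\frac7{108}$, the proposition follows.
\end{proof}

\section{Lower bounds on generic border subrank}\label{sec:lower}

In this section $V=(K^n)^{\otimes k}$. We prove a near-converse of Proposition~\ref{prop:necessary}.

\begin{proposition}\label{prop:sufficient}
If $w$ has size $r$ and $n\ge\lambda(w)+kr$, then $Z_w=V$.
\end{proposition}

We will use the definition of the load in the following form. For all real numbers $\rho_i(j)\ge0$,
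\begin{equation}\label{eq:layer}
\sum_{a\in P(w)}\min_i\rho_i(a_i)\le\lambda(w)\sum_{i,j}\rho_i(j).
\end{equation}
This follows by integrating, over $s>0$, the inequality for the box with $J_i=\{j:\rho_i(j)>s\}$.

Write $a_{-i}\in[r]^{k-1}$ for the tuple $a$ with position $i$ deleted. The next lemma assigns a direction to each element of the pattern, in a balanced way that can be detected by a degeneration.

\begin{lemma}\label{lem:assign}
There are integers $\theta_i(f)$ and $\rho_i(j)$, for $i\in[k]$, $f\in[r]^{k-1}$ and $j\in[r]$, with the following properties.
\begin{enumerate}
\item For each $a\in P(w)$, the maximum $\mu(a)=\max_i\bigl(\theta_i(a_{-i})-\rho_i(a_i)\bigr)$ is attained at a unique index $i(a)$.
\item For each $(i,j)$, at most $\lambda(w)+(k-1)r$ tuples $a\in P(w)$ satisfy $i(a)=i$ and $a_i=j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with real numbers $\theta_i(f)$ that are linearly independent over $\mathbb Q$. For $\rho\ge0$, consider
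\[
\Phi(\rho)=\sum_{a\in P(w)}\max_i\bigl(\theta_i(a_{-i})-\rho_i(a_i)\bigr)+\lambda(w)\sum_{i,j}\rho_i(j).
\]
By \eqref{eq:layer}, $\Phi$ is bounded below. It is convex and piecewise linear, so it attains its minimum. Let $\rho$ be a minimizer, and fix $(i,j)$.

Increasing $\rho_i(j)$ slightly does not decrease $\Phi$. Hence at most $\lambda(w)$ tuples $a\in P(w)$ with $a_i=j$ have $i$ as their unique maximizing index.

Now suppose that $a_i=j$ and that $i$ ties with some $i'\ne i$. Then
\[
\theta_i(a_{-i})-\theta_{i'}(a_{-i'})=\rho_i(j)-\rho_{i'}(a_{i'}).
\]
Given $i'$ and $a_{i'}$, the right-hand side is fixed. By linear independence it determines $a_{-i}$, and hence $a$. So there are at most $(k-1)r$ such tuples.

Finally, perturb $\theta$ and $\rho$ to rational values so that all ties are broken and no new maximizing index appears, and clear denominators.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sufficient}]
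Since $Z_w$ is closed, it suffices to find $T\in Y_w$ such that the map $G\times Y_w\to V$ has surjective differential at $(\mathrm{id},T)$. The image of the differential contains $Y_w$. So we only need it to project onto the coordinates in $P(w)$.

For $s\in[n-r]$, let $x_{i,f,s}$ be the entry of $T$ with index $r+s$ in position $i$ and indices $f\in[r]^{k-1}$ in the other positions. These entries lie outside $[r]^k$, so we may choose them freely. The elementary matrix $E_{j,r+s}$, acting in direction $i$, copies slice $r+s$ of $T$ to slice $j$. Thus it suffices to make the following matrix have full row rank:
\[
M_{a,(i,j,s)}=\begin{cases}x_{i,a_{-i},s}&\text{if }a_i=j,\\0&\text{otherwise,}\end{cases}
\qquad a\in P(w),\quad(i,j,s)\in[k]\times[r]\times[n-r].
\]

Choose vectors $v_f\in K^{n-r}$, for $f\in[r]^{k-1}$, such that any $n-r$ or fewer of them are linearly independent. Distinct points on the moment curve have this property. With $\theta,\rho,\mu$ from Lemma~\ref{lem:assign}, put $x_{i,f,s}=t^{-\theta_i(f)}(v_f)_s$. Multiply column $(i,j,s)$ of $M$ by $t^{\rho_i(j)}$, and multiply row $a$ by $t^{\mu(a)}$.

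The resulting matrix has entries in $K[t]$. At $t=0$, row $a$ consists of the vector $v_{a_{-i}}$ in the block of columns $(i,a_i,\ast)$ with $i=i(a)$, and of zeros elsewhere. The rows supported in a given block are different vectors $v_f$, and there are at most $\lambda(w)+(k-1)r\le n-r$ of them. So the matrix has full row rank at $t=0$. It therefore has full row rank at some $t\in K\setminus\{0\}$, and then so does $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:load}]
Combine Corollary~\ref{cor:generic} with Propositions~\ref{prop:necessary} and~\ref{prop:sufficient}.
\end{proof}

\section{Constructions of weightings}\label{sec:constr}

\subsection{General construction methods}

Deleting an index from a weighting does not increase its load, so $\lambda_k(r)$ is nondecreasing in $r$. The next lemma produces larger weightings from smaller ones.

\begin{lemma}[Blow-up]\label{lem:blowup}
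For all $r,m\ge1$ we have $\lambda_k(rm)\le m^{k-1}(\lambda_k(r)+1)$.
\end{lemma}

\begin{proof}
Let $w$ and $v$ be weightings of sizes $r$ and $m$. For small $\delta>0$, the array $w'_i(j,s)=w_i(j)+\delta v_i(s)$ is a weighting on the index set $[r]\times[m]$. Every tuple in $P(w')$ projects to a tuple $a\in[r]^k$ that is constant or lies in $P(w)$.

Given a box $J$ for $w'$, put $\rho_i(j)=|J_i\cap(\{j\}\times[m])|/m\in[0,1]$. The number of tuples in $J$ that project to $a$ is $m^k\prod_i\rho_i(a_i)\le m^k\min_i\rho_i(a_i)$. Applying \eqref{eq:layer}, and bounding the contribution of the constant tuples by $m^k\sum_j\rho_1(j)$, we get
\[
|P(w')\cap J|\le m^k(\lambda(w)+1)\sum_{i,j}\rho_i(j)=m^{k-1}(\lambda(w)+1)\|J\|.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:limit}
The limit $\nu_k=\lim_{r\to\infty}\lambda_k(r)/r^{k-1}$ exists and equals $\inf_r(\lambda_k(r)+1)/r^{k-1}$.
\end{corollary}

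\begin{proof}
The lower limit is at least this infimum. For fixed $r$, monotonicity and Lemma~\ref{lem:blowup} give $\lambda_k(R)\le\lceil R/r\rceil^{k-1}(\lambda_k(r)+1)$. Letting $R\to\infty$ shows that the upper limit is at most the infimum.
\end{proof}

\subsection{A rotating construction for every order}

Write each $j\in[r]$ as $j=k(h-1)+\chi$ with $\chi\in[k]$. We call $h$ the \emph{level} of $j$ and $\chi=\chi(j)$ its \emph{color}. With $M=k^2$, define
\[
w^\circ_i(j)=\begin{cases}-(k-1)M^j&\text{if }i=\chi(j),\\ M^j&\text{otherwise.}\end{cases}
\]
This array vanishes on constant tuples. Let $a$ be nonconstant, with largest entry $j$ occurring $s<k$ times. These occurrences contribute $(s-k)M^j$ to $w^\circ(a)$ if $a_{\chi(j)}=j$, and $sM^j$ otherwise. The other entries contribute less than $M^j$ in absolute value. So $w^\circ$ is a weighting, and
\begin{equation}\label{eq:rotating}
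P(w^\circ)=\{a\text{ nonconstant}: a_{\chi(j)}=j\text{ for }j=\max_i a_i\}.
\end{equation}

\begin{proposition}\label{prop:rotating}
We have $\nu_k\le\max_{0\le y\le1}g_k(y)$, where
\[
g_k(y)=\frac{k-(k-1)y^k}{k^2\,(k-(k-1)y)^{k-1}} .
\]
\end{proposition}

\begin{proof}
Take $r=km$. Let $P^+$ be the set of tuples $a$ for which there is a position $i$ such that $a_i$ has color $i$ and has the largest level occurring in $a$. Then $P(w^\circ)\subseteq P^+$. Moreover, $P^+$ is invariant under the symmetric group $S_k$, acting simultaneously on positions and colors. Let $\lambda^+$ be the maximum of $|P^+\cap J|/\|J\|$, and call a box \emph{tight} if it attains this maximum.

Under coordinatewise union and intersection, $|P^+\cap J|$ is supermodular and $\|J\|$ is modular. So the coordinatewise union of two tight boxes is tight. Let $J$ be the largest tight box. It is $S_k$-invariant. Hence there are $H,H'\subseteq[m]$ such that each $J_i$ consists of the indices of color $i$ with level in $H$ and the indices of other colors with level in $H'$.

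Suppose that $a\in P^+$ and that $a_i$ does not have color $i$. Then $a$ stays in $P^+$ if we replace $a_i$ by any index of color $i$, or by any index of lower level. Exchanging an element of $J_i$ for a missing index in either of these ways would give a tight box not contained in $J$. Therefore either $H'=\emptyset$, or $H=[m]$ and $H'=[b]$ for some $1\le b\le m$.

In the first case $\lambda^+\le m^{k-1}/k=g_k(0)\,r^{k-1}$. In the second case put $L=|J_i|=m+(k-1)b$. For $h\le b$, consider the tuples that have exactly one entry of level $h$, in a position different from its color, and whose other entries have lower level. They lie in $J\setminus P^+$, and there are $k(k-1)(k(h-1))^{k-1}$ of them. Summing over $h$ gives
\[
|P^+\cap J|\le L^k-\Bigl(1-\frac1k\Bigr)(kb)^k+O(r^{k-1}).
\]
Put $y=kb/L\in[0,1]$, so that $r=L(k-(k-1)y)$. Dividing by $\|J\|=kL\ge r$, we obtain $\lambda^+\le g_k(y)r^{k-1}+O(r^{k-2})$.
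\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
Let $r=\bQ_k(n)$. Theorem~\ref{thm:load} gives
\[
\lambda_k(r)\le n<\lambda_k(r+1)+k(r+1).
\]
So $r\to\infty$ as $n\to\infty$. Since $k\ge3$, Corollary~\ref{cor:limit} yields $n/r^{k-1}\to\nu_k$. Theorem~\ref{thm:codim} gives $r^{k-1}\le k^2n$, so $\nu_k\ge1/k^2$. The asymptotic formula therefore holds with $c_k=\nu_k^{-1/(k-1)}$, and $c_k^{k-1}\le k^2$.

For the other bound, put $z=(k-1)(1-y)\ge0$. From $1-y^k\le k(1-y)$ we get $g_k(y)\le(1+kz)/(k^2(1+z)^{k-1})$. Expanding to second order and using $k-2\ge(k-1)/2$,
\begin{align*}
k^2(1+z)^{k-1}-(k^2-1)(1+kz)&\ge1-k(k-1)z+\tfrac12k^2(k-1)(k-2)z^2\\
&\ge\bigl(1-\tfrac12k(k-1)z\bigr)^2\ge0 .
\end{align*}
Thus $g_k\le1/(k^2-1)$ on $[0,1]$, and Proposition~\ref{prop:rotating} gives $c_k^{k-1}\ge k^2-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We have $c_3=\nu_3^{-1/2}$. Proposition~\ref{prop:three-upper} gives $c_3^2\le1944/229<2.914^2$.

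On $[0,1]$, the derivative of $g_3$ has the sign of $2y^3-9y^2+6$. This polynomial is decreasing there and has a single root $y_0$. It is negative at $0.91475$, so $y_0<0.91475$. The equation for $y_0$ can be written as $3-2y_0^3=\frac32y_0^2(3-2y_0)$. By Proposition~\ref{prop:rotating},
\[
\nu_3\le g_3(y_0)=\frac{y_0^2}{6(3-2y_0)}<0.11915<2.897^{-2}.\qedhere
\]
\end{proof}

\section{Application: Tensors of maximal border subrank}\label{sec:max}

Chang \cite{Cha} proved that the complex $n\times n\times n$ tensors of border subrank $n$ have projective dimension at least $(2n^3+3n^2-2n-3)/3$. Theorem~\ref{thm:max} says that this bound is sharp. We include both inequalities, so that the proof covers every characteristic.

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Theorem~\ref{thm:codim} with $r=n_1=\dots=n_k=n$ gives
\[
\codim\overline{\cB_n}\ge\frac nk\bigl(n^{k-1}-kn+k-1\bigr).
\]
This is $n^k/k+O(n^{k-1})$, and for $k=3$ it equals $n(n-1)(n-2)/3$.

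Conversely, $\overline{\cB_n}$ contains $Z_{w^\circ}$ by Theorem~\ref{thm:structure}. By \eqref{eq:rotating}, the codimension of $Z_{w^\circ}$ is at most $|P(w^\circ)|\le\sum_{j\le n}j^{k-1}=n^k/k+O(n^{k-1})$.

For $k=3$, consider the differential of $G\times Y_{w^\circ}\to V$ at $(\mathrm{id},I_n)$. Its image contains $Y_{w^\circ}$. It also contains every standard basis tensor with at least two equal indices, since these arise by applying elementary matrices to $I_n$. So $\codim Z_{w^\circ}$ is at most the number of tuples in $P(w^\circ)$ with three distinct entries. By \eqref{eq:rotating}, this number is $2\binom n3=n(n-1)(n-2)/3$.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{itemize}
\item We conjecture that the term $7q^3/108$ can be dropped from Proposition~\ref{prop:triangle}. Optimizing $u$ in the proof of Proposition~\ref{prop:three-upper} would then give $c_3=g_3(y_0)^{-1/2}\approx2.8971$, matching our lower bound.
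\item Is the rotating construction asymptotically optimal in every order, that is, does equality hold in Proposition~\ref{prop:rotating}?
\item Corollary~\ref{cor:generic} characterizes $\bQ_k(n)$ exactly, while Theorem~\ref{thm:load} loses a term $kr$. Is there an exact criterion for $Z_w=V$ in terms of counting alone?
\item Theorem~\ref{thm:structure} concerns the closure of $\cB_r$. We do not know whether every individual tensor attains its border subrank along a one-parameter subgroup, as asked in \cite{BCDR}.
\end{itemize}

\end{document}
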